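\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[textwidth=17cm,textheight=22.5cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bo}{\boldsymbol{b}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dl}{\frac{\d\lambda}{2\pi\mathrm{i}}}
\newtheorem{teh}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Normal forms for solutions of the Euler-Poisson-Darboux system and
all singular sectors of the dispersionless coupled KdV hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
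Every holomorphic solution of the Euler-Poisson-Darboux system, with parameters
other than $0,-1,-2,\ldots$, is proved to be equivalent near any point to a sum
of explicit homogeneous polynomials in separate groups of variables. The normal
form has no moduli, and the Riemann invariants may coincide in any way. This
classifies the degenerate critical points of the potentials of the
dispersionless coupled KdV (dcKdV) hierarchies in every codimension. Their
Milnor numbers are products of binomial coefficients, and the simple types that
occur are exactly $A_n$, $D_4$, $D_6$, $E_6$ and $E_8$. Each singular sector is
isomorphic to a regular sector of a higher hierarchy, while across the sector
the solutions decouple into solutions of lower hierarchies. With highest time
$t_N$ the $m$-component hodograph equations have $\binom Nm$ solutions, and
their monodromy group is the full symmetric group.
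\end{abstract}

\section{Introduction}

This paper is concerned with the singularities of the dispersionless coupled KdV
(dcKdV$_m$) hierarchies, which are commuting flows on the space of curves
\cite{kod}
\begin{equation}\label{curve}
p^2=u(\lambda),\qquad
u(\lambda)=\lambda^m-\sum_{i=0}^{m-1}u_i\,\lambda^i=\prod_{i=1}^m(\lambda-\beta_i).
\end{equation}
The cases $m=1$ and $m=2$ contain the Burgers-Hopf equation and the 1-layer
Benney (shallow water) system. Konopelchenko, Mart\'{\i}nez Alonso and Medina
\cite{kmm} found that the hodograph solutions are the critical points of a
potential $W_m(\bt,\bb)$ which solves the Euler-Poisson-Darboux (EPD) system
\cite{dar}
\begin{equation}\label{epd}
(\beta_i-\beta_j)\,\frac{\partial^2W}{\partial\beta_i\,\partial\beta_j}
=\eps_j\,\frac{\partial W}{\partial\beta_i}
-\eps_i\,\frac{\partial W}{\partial\beta_j},\qquad i\neq j,
\end{equation}
with all $\eps_i=1/2$. Gradient catastrophes take place at degenerate critical
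points. The main theorem of \cite{kmm} about these points states that a
degeneracy of order $q$ in one Riemann invariant produces a reduced hodograph
solution of the dcKdV$_{m+2q}$ hierarchy.

Later work has followed two lines. In the first, the singular points of the
Benney and dispersionless Toda hierarchies with $\beta_1\neq\beta_2$ were sorted
into classes by the vanishing of the derivatives $\partial^n_{\beta_i}W$, and
the codimensions of the classes were found \cite{kmm2}. Degenerate critical
points with more components, and multiple scaling limits near them, were studied
for spectral curves in \cite{kmm3}. The description by critical points was
extended to other parameters $\eps_i$ in \cite{kon,kks}. The second line
identifies the generic singularities of two-component systems. These are the
fold, the cusp and the umbilics \cite{rak,dub,dgk}, together with the
``dropping cusp'' at zero density, where the two Riemann invariants meet
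\cite{sul,mel}. A recent account, with proofs of genericity, is \cite{sha}.
To our knowledge no classification has been given which covers every number of
components, every codimension and colliding Riemann invariants.

We give such a classification. Group the coordinates of a point $\bo\in\C^m$
into clusters $I_1,\ldots,I_k$ of equal values, put $r_a=|I_a|$ and
$\by=\bb-\bo$, and define homogeneous polynomials by
\begin{equation}\label{Ra}
\prod_{i\in I_a}(1-s\,y_i)^{-\eps_i}=\sum_{n\geq0}R^{(a)}_n(\by)\,s^n .
\end{equation}
Our main result (Theorem \ref{normal}) is that, if no $\eps_i$ is a nonpositive
integer, every solution of \eqref{epd} which is holomorphic at $\bo$ can be
brought by a change of coordinates to the form
\begin{equation}\label{nfi}
W(\bo)+R^{(1)}_{\nu_1+1}(\by)+\cdots+R^{(k)}_{\nu_k+1}(\by),
\end{equation}
where $\nu_a$ is an order of vanishing. Solutions depend on arbitrary functions,
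and singularities of high codimension have many moduli \cite{agv}, but here only
the integers $r_a,\nu_a$ survive. For the dcKdV$_m$ hierarchies we then prove the
following.

\begin{itemize}
\item In the field variables $u_i$ the Milnor number is
$\prod_a\binom{\nu_a}{r_a}$. The simple singularities which occur are $A_n$,
$D_4$, $D_6$, $E_6$ and $E_8$, so that $D_5$, $E_7$ and $D_n$ with $n\geq7$ never
appear (Theorem \ref{milnor}).
\item Every singular sector, reduced or not and with any number of degenerate
directions, is isomorphic to a regular sector of a higher hierarchy (Theorem
\ref{sectors}). This contains the theorem of \cite{kmm} and its converse.
\item The hodograph equations with highest time $t_N$ have $\binom Nm$ solutions
$\bu$, and analytic continuation permutes them in all possible ways (Theorem
\ref{count}).
\item Near a critical point of finite type the rescaled solutions converge to
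$k$ independent hodograph solutions of the dcKdV$_{r_a}$ hierarchies (Theorem
\ref{scaling}).
\end{itemize}

Several of our tools are borrowed. Integral formulas for \eqref{epd} are
classical \cite{dar}, and the homotopy method is that of Moser and Mather (see
\cite{agv}). Reading the orders $\nu_a$ from the zeros of a polynomial comes from
\cite{kmm2}. For equal parameters $\eps\to0$ the polynomial $R^{(a)}_n/\eps$
tends to Gepner's power sum potential \cite{gep}, whose Milnor number is the same
binomial coefficient. The scheme of the monodromy argument is that of Harris
\cite{har}.

Section 2 recalls the hierarchies and their hodograph equations. The normal form
is proved in Section 3 and applied to the singular sectors in Section 4.
Section 5 contains examples.

\section{The dcKdV$_m$ hierarchies and their hodograph equations}

We write $\partial_i=\partial/\partial\beta_i$ and denote by $(\,\cdot\,)_\oplus$
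the polynomial part of a Laurent series at $\lambda=\infty$. Let
\[
R(\lambda,\bb):=\prod_{i=1}^m\Big(1-\frac{\beta_i}{\lambda}\Big)^{-1/2}
=\sum_{n\geq0}\frac{R_n(\bb)}{\lambda^n}.
\]
With $x:=t_0$, the flows of the dcKdV$_m$ hierarchy are
\begin{equation}\label{flows}
\partial_{t_n}\beta_i=\omega_{n,i}(\bb)\,\partial_x\beta_i,\qquad
\omega_{n,i}:=(\lambda^nR)_\oplus\big|_{\lambda=\beta_i}=2\,\partial_iR_{n+1}.
\end{equation}
For a polynomial $U(\lambda,\bt)=\sum_nt_n\lambda^n$ and a large circle $\gamma$
the potential is
\begin{equation}\label{Wm}
W_m(\bt,\bb):=\oint_\gamma\dl\,U(\lambda,\bt)\,R(\lambda,\bb)
=\sum_nt_n\,R_{n+1}(\bb).
\end{equation}
By \cite[Theorem 1]{kmm}, any family $\bb(\bt)$ of critical points of $W_m$
solves the hierarchy.

More general solutions come from $W=F+W_m$, where $F(\bb)$ is any solution of
\eqref{epd} with $\eps_i=1/2$ \cite{kon,kks}. Indeed, at a critical point with
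distinct $\beta_i$ the Hessian is diagonal by \eqref{epd}. If it is nondegenerate,
then $\partial_{t_n}\beta_i=-\partial_iR_{n+1}/\partial_i^2W$, which gives
\eqref{flows}.

The hodograph equations can be written in the Riemann invariants or in the field
variables $\bu=(u_0,\ldots,u_{m-1})$:
\[
\frac{\partial W}{\partial\beta_i}=0\quad(i=1,\ldots,m),\qquad\text{or}\qquad
\frac{\partial W}{\partial u_i}=0\quad(i=0,\ldots,m-1).
\]
We speak of \emph{$\beta$-critical} and \emph{$u$-critical} points, and denote
their multiplicities (Milnor numbers) by $\mu_\beta$ and $\mu_u$. At
\emph{unreduced} points, where the $\beta_i$ are distinct, the two notions agree.
At \emph{reduced} points they differ, and we treat both. The singular sector of
\cite{kmm} is the set of $\beta$-critical points with $\mu_\beta>1$. On the other
hand, limits of unreduced solutions are $u$-critical, and a solution $\bu(\bt)$
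stays holomorphic through any point with $\mu_u=1$.

\section{Normal forms for the Euler-Poisson-Darboux system}

In this section the parameters in \eqref{epd} are complex numbers with
\begin{equation}\label{nonres}
\eps_i\notin\{0,-1,-2,\ldots\},\qquad i=1,\ldots,m.
\end{equation}
This includes the dcKdV case $\eps_i=1/2$ and the Toda case $\eps_i=-1/2$.

Fix $\bo\in\C^m$. Let $\alpha_1,\ldots,\alpha_k$ be the distinct values of its
coordinates, so that the clusters are $I_a=\{i:b_i=\alpha_a\}$, and choose an
index $i_a$ in each cluster. Let $\Gamma$ be the group of permutations of the
indices which preserve both $b_i$ and $\eps_i$. We denote by $e_i$ the standard
basis vectors and by $\mm$ the maximal ideal of the ring of holomorphic germs at
$\by=0$.

For a solution $W$, the \emph{order} of $W$ in the direction $i$ is the number
$\nu\in\{0,1,\ldots,\infty\}$ such that
\[
\partial_iW(\bo)=\cdots=\partial_i^{\nu}W(\bo)=0,\qquad
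\partial_i^{\nu+1}W(\bo)\neq0 .
\]
We first show that a solution is determined by its values on one axis from each
cluster.

\begin{lem}\label{unique}
Let $V$ be a formal power series in $\by$ which solves \eqref{epd}, and suppose
that its lowest nonzero homogeneous part $V_d$ has degree $d\geq1$. Then $V_d$
contains at least one of the monomials $y_{i_a}^d$.
\end{lem}

\begin{proof}
If $i$ and $j$ lie in different clusters, the terms of degree $d-2$ in
\eqref{epd} give $(b_i-b_j)\,\partial_i\partial_jV_d=0$. Hence each monomial of
$V_d$ involves a single cluster. If $i$ and $j$ lie in the same cluster, the
equation is homogeneous in $\by$, so $V_d=\sum c_\kappa\by^\kappa$ satisfies it.
The coefficient of $\by^\kappa$ in the equation gives
\[
(\kappa_i+\eps_i)(\kappa_j+1)\,c_{\kappa+e_j}
=(\kappa_j+\eps_j)(\kappa_i+1)\,c_{\kappa+e_i}.
\]
Take $i=i_a$. By \eqref{nonres} we may use this relation repeatedly to express
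the coefficient of any monomial of the cluster $I_a$ as a multiple of the
coefficient of $y_{i_a}^d$. If all the latter vanished, $V_d$ would be zero.
\end{proof}

Next we introduce the kernel
\begin{equation}\label{rho}
\rho:=\prod_{a=1}^k\rho_a,\qquad
\rho_a(\lambda,\by):=\prod_{i\in I_a}\Big(1-\frac{y_i}{\lambda-\alpha_a}\Big)^{-\eps_i}
=\sum_{n\geq0}\frac{R_n^{(a)}(\by)}{(\lambda-\alpha_a)^n}.
\end{equation}
Let $\gamma_a$ be a small positively oriented circle about $\alpha_a$. The
$|y_i|$ are taken smaller than the radii of these circles.

\begin{lem}\label{repr}
For every solution $W$ of \eqref{epd} holomorphic at $\bo$ there are unique germs
$g_a(\lambda)$, holomorphic at $\alpha_a$, such that
\begin{equation}\label{rep}
W=W(\bo)+\sum_{a=1}^kV_a,\qquad
V_a:=\oint_{\gamma_a}\dl\,g_a(\lambda)\,\rho(\lambda,\by).
\end{equation}
In particular $W$ is $\Gamma$-invariant. Its order in every direction $i\in I_a$
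equals the order $\nu_a$ of the zero of $g_a$ at $\alpha_a$.
\end{lem}

\begin{proof}
Since $\partial_i\rho=\eps_i\rho/(\lambda-\beta_i)$, the kernel solves
\eqref{epd}, and so does each $V_a$. If all the variables of the cluster $I_a$
vanish, the integrand of $V_a$ is holomorphic inside $\gamma_a$ and $V_a=0$.
Write $g_a=\sum_ng_{a,n}(\lambda-\alpha_a)^n$. On the axis $\by=s\,e_i$ with
$i\in I_a$ we then have
\begin{equation}\label{axis}
V_1+\cdots+V_k=\sum_{n\geq0}g_{a,n}\,
\frac{\eps_i(\eps_i+1)\cdots(\eps_i+n)}{(n+1)!}\;s^{n+1}.
\end{equation}
The numerical factors are nonzero, and the ratio of consecutive ones tends to $1$.
Hence there is exactly one convergent series $g_a$ for which \eqref{rep} holds on
the axis $i_a$. With these choices the difference of the two sides of \eqref{rep}
vanishes by Lemma \ref{unique}. The invariance follows from that of $\rho$, and
the statement on orders follows from \eqref{axis}.
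\end{proof}

The absence of moduli is due to the following identities. They show that the
vector fields
\[
L_l^{(a)}:=\sum_{i\in I_a}y_i^{\,l+1}\,\partial_i,\qquad l\geq0,
\]
generate from $R^{(a)}_n$ all the later polynomials of the sequence.

\begin{lem}\label{ladder}
Fix a cluster of size $r$, omit its index, and put $p_j=\sum_i\eps_iy_i^j$. Then
\begin{equation}\label{lad}
L_lR_n=(n+l)\,R_{n+l}-\sum_{j=1}^lp_j\,R_{n+l-j},\qquad n,l\geq0,
\end{equation}
and
\begin{equation}\label{rec}
R_n\in\mm\,R_{n-1}+\cdots+\mm\,R_{n-r},\qquad n\geq r.
\end{equation}
\end{lem}

\begin{proof}
The generating function $G(s)$ in \eqref{Ra} satisfies
\[
s\,G'=G\sum_{j\geq1}p_js^j,\qquad L_lG=G\sum_{j\geq1}p_{l+j}s^j .
\]
Thus $s^lL_lG=sG'-G\sum_{j=1}^lp_js^j$, and the coefficient of $s^{n+l}$ is
\eqref{lad}. Now let $A=\prod_i(1-sy_i)$ and $B=A\sum_i\eps_isy_i/(1-sy_i)$, so
that $A\,sG'=B\,G$. Both $A-1$ and $B$ are linear combinations of
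$s,\ldots,s^r$ with coefficients in $\mm$. The coefficient of $s^n$ gives
\eqref{rec}.
\end{proof}

\begin{teh}\label{normal}
Assume \eqref{nonres}. Let $W$ be a solution of \eqref{epd} holomorphic at $\bo$,
with orders $\nu_1,\ldots,\nu_k$. Then there is a germ of biholomorphism $\Phi$ of
$(\C^m,0)$ such that
\begin{equation}\label{nf}
W(\bo+\Phi(\by))=W(\bo)+\sum_{a:\ \nu_a<\infty}R^{(a)}_{\nu_a+1}(\by).
\end{equation}
The map $\Phi$ commutes with $\Gamma$ and preserves each hyperplane $y_i=y_j$ with
$i,j$ in the same cluster.
\end{teh}

\begin{proof}
If $\nu_a=\infty$ then $V_a=0$, so below $a$ runs over the clusters of finite
order. Let $J$ be the ideal generated by the polynomials
\[
E_{a,l}:=R^{(a)}_{\nu_a+1+l},\qquad 0\leq l<r_a .
\]
By \eqref{rec} and induction on $n$,
\begin{equation}\label{tail}
R^{(a)}_n\in\mm J\qquad\text{for all }n>\nu_a+r_a .
\end{equation}

We first show that $F_1:=W-W(\bo)$ lies in $J$. Inserting the series \eqref{rho}
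for $\rho_a$ into \eqref{rep} gives
\[
V_a=\sum_{n>\nu_a}c_{a,n}(\by)\,R_n^{(a)}(\by),
\]
where $c_{a,n}$ is the Taylor coefficient of $(\lambda-\alpha_a)^{n-1}$ in
$g_a\,\rho/\rho_a$. In particular $c_{a,\nu_a+1}(0)=g_{a,\nu_a}\neq0$. For every
$K$ the sum of the terms with $n\geq K$ lies in $\mm^K$. By \eqref{tail}, the sum
of the terms with $n>\nu_a+r_a$ therefore lies in $\bigcap_K(\mm J+\mm^K)$, which
equals $\mm J$ by Krull's intersection theorem. Hence
\begin{equation}\label{inJ}
F_1=\sum_{a,l}f_{a,l}(\by)\,E_{a,l},\qquad f_{a,0}(0)\neq0,
\end{equation}
with holomorphic $f_{a,l}$. After multiplying the variables of each cluster by a
constant we may assume that $f_{a,0}(0)=1$.

Now put $F_0:=\sum_aE_{a,0}$ and $F_\tau:=(1-\tau)F_0+\tau F_1$. The field
$L^{(a)}_l$ maps every germ into $\mm$ and annihilates $E_{a',j}$ for $a'\neq a$.
So \eqref{lad}, \eqref{tail} and \eqref{inJ} give, for $0\leq l<r_a$,
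\[
L^{(a)}_lF_1\equiv\sum_{j=0}^{r_a-1-l}(\nu_a+1+l+j)\,f_{a,j}(0)\,E_{a,l+j},
\qquad
L^{(a)}_lF_0\equiv(\nu_a+1+l)\,E_{a,l}\pmod{\mm J}.
\]
Consequently
\[
L^{(a)}_lF_\tau=\sum_{a',l'}M_{(a,l),(a',l')}(\by,\tau)\,E_{a',l'},
\]
where the square matrix $M$ is holomorphic in $\by$ and affine in $\tau$, and
$M(0,\tau)$ is triangular with diagonal entries $\nu_a+1+l$. Thus $M$ is invertible
near $\{0\}\times[0,1]$. Since $F_1-F_0\in J$, there is a vector field
\[
X_\tau=\sum_{a,l}\xi_{a,l}(\by,\tau)\,L^{(a)}_l\qquad\text{with}\qquad
X_\tau F_\tau=-(F_1-F_0).
\]
The functions $F_\tau$ and the fields $L^{(a)}_l$ are $\Gamma$-invariant, so by
averaging the $\xi_{a,l}$ we may take $X_\tau$ invariant. It vanishes at the
origin and is tangent to the hyperplanes in the statement. Its flow $\Phi_\tau$
therefore exists near the origin for $0\leq\tau\leq1$, commutes with $\Gamma$ and
preserves these hyperplanes. Finally
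\[
\frac{\d}{\d\tau}\,F_\tau\circ\Phi_\tau
=(F_1-F_0+X_\tau F_\tau)\circ\Phi_\tau=0,
\]
so that $F_1\circ\Phi_1=F_0$.
\end{proof}

At an unreduced point \eqref{nf} is, up to a rescaling, the sum of powers
$\sum_iy_i^{\nu_i+1}$.

When all the $\eps_i$ are equal, the theorem also gives the normal form in the
field variables. Near $\bo$ the polynomial \eqref{curve} splits into coprime factors
\begin{equation}\label{fact}
u(\lambda)=\prod_au^{(a)}(\lambda),\qquad
u^{(a)}(\lambda):=\prod_{i\in I_a}(\lambda-\beta_i).
\end{equation}
Hence the elementary symmetric functions $\sigma_{a,1},\ldots,\sigma_{a,r_a}$ of
the variables $y_i$, $i\in I_a$, form local coordinates on the space of the $\bu$.
The holomorphic germs in these coordinates are precisely the germs in $\by$ which
are invariant under $\Gamma=S_{r_1}\times\cdots\times S_{r_k}$. Thus $W$, $\Phi$
and $\Phi^{-1}$ all descend to the space of the $\bu$, and \eqref{nf} holds there
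with $R^{(a)}_{\nu_a+1}$ written as a polynomial in the $\sigma_{a,j}$.

We call a cluster \emph{active} if $\nu_a>r_a$. An active cluster is \emph{thin}
if $r_a=1$ or $\nu_a=r_a+1$.

\begin{teh}\label{milnor}
Let $W$ be as in Theorem \ref{normal}, with all $\eps_i>0$ and all $\nu_a$ finite.
In (ii) and (iii) assume also that the $\eps_i$ are equal.
\begin{enumerate}
\item[(i)] The point $\bo$ is $\beta$-critical if and only if $\nu_a\geq1$ for all
$a$, and then $\mu_\beta=\prod_a\nu_a^{\,r_a}$.
\item[(ii)] It is $u$-critical if and only if $\nu_a\geq r_a$ for all $a$, and then
\[
\mu_u=\prod_a\binom{\nu_a}{r_a},\qquad
\operatorname{corank}\Big(\frac{\partial^2W}{\partial u_i\,\partial u_j}\Big)
=\sum_a\min(r_a,\nu_a-r_a).
\]
\item[(iii)] A $u$-critical point is a simple singularity exactly in the following
cases:
\begin{center}
\begin{tabular}{l|l}
active clusters & type\\ \hline
none & $A_1$\\
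one, thin, of order $\nu$ & $A_\nu$\\
one, with $(r,\nu)=(2,4)$ & $D_6$\\
two, both thin, of orders $(2,2)$, $(2,3)$, $(2,4)$ & $D_4$, $E_6$, $E_8$
\end{tabular}
\end{center}
\end{enumerate}
\end{teh}

\begin{proof}
For a sum of functions of separate variables, Milnor numbers multiply and coranks
add. So for (i) and (ii) it suffices to consider one polynomial $R_{\nu+1}$ in $r$
variables.

This polynomial has no critical point other than the origin. Indeed, at a critical
point $L_lR_{\nu+1}=0$ for all $l\geq0$, so \eqref{lad} gives successively $R_n=0$
for all $n>\nu$. Then $\prod_i(1-sy_i)^{-\eps_i}$ is a polynomial in $s$. If some
$y_i$ were nonzero this would be impossible, since for positive $\eps_i$ the
product is unbounded near a point $s=1/y_i$ of least modulus.

We now use the formula $\mu=\prod_j(d-w_j)/w_j$ for an isolated critical point of
a quasi-homogeneous polynomial of degree $d$ in variables of weights $w_j$
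\cite{mo}. With $d=\nu+1$ and all $w_j=1$ it gives (i).

For (ii), note that $R_{\nu+1}$ is the coefficient of $s^{\nu+1}$ in
\[
\big(1-\sigma_1s+\sigma_2s^2-\cdots+(-1)^r\sigma_rs^r\big)^{-\eps}.
\]
It has degree $\nu+1$ when $\sigma_j$ has weight $j$, and it has a linear term
exactly when $\nu<r$. A critical point in the variables $\sigma_j$ lifts to a
critical point in $\by$, so for $\nu\geq r$ the origin is the only one, and
$\mu_u=\prod_{j=1}^r(\nu+1-j)/j=\binom\nu r$. The quadratic part is a nonzero
multiple of $\sum_{i+j=\nu+1}\sigma_i\sigma_j$. This form involves exactly the
$\sigma_j$ with $\nu-r<j\leq r$ and is nondegenerate in them. Hence the corank is
$\min(r,\nu-r)$.

For (iii) we use the classification of simple singularities \cite{agv,gls} in the
following form. An isolated critical point of corank at most one is of type
$A_\mu$, and one of corank at least three is not simple. In corank two, let
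$f(z,w)$ be the germ left after splitting off a nondegenerate quadratic form. It
is of type $D_\mu$ if its cubic part is a nonzero multiple of $zw^2$. It is not
simple if its cubic part vanishes or if it lies in the ideal $(z^2,w)^3$.

By (ii), inactive clusters contribute nondegenerate forms and a thin cluster
contributes $A_\nu$. Two thin clusters of orders $\nu'\leq\nu$ give
$z^{\nu+1}+w^{\nu'+1}$, which is simple only for the three pairs in the table.
There remains a single active cluster with $\min(r,\nu-r)=2$. Here $\nu\geq4$, and
$\nu=4$ forces $r=2$. In that case the cubic part is a nonzero multiple of
$\sigma_1\sigma_2^2$ and $\mu_u=6$, so the type is $D_6$. If $\nu\geq5$, the germ
$f(\sigma_1,\sigma_2)$ is obtained by solving
$\partial R_{\nu+1}/\partial\sigma_j=0$, $j\geq3$, for $\sigma_3,\ldots,\sigma_r$.
The solution is unique and hence respects the weights. So $f$ is quasi-homogeneous
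of degree $\nu+1\geq6$ for the weights $1,2$. It lies in $(\sigma_1^2,\sigma_2)^3$
and is not simple.
\end{proof}

At critical points of finite order, analyticity can be dispensed with.

\begin{cor}
Let all $\eps_i>0$, and let $W$ be a real $C^\infty$ solution of \eqref{epd} near
$\bo\in\mathbb{R}^m$ whose orders are finite and positive. Then a $C^\infty$
change of coordinates takes $W$ to $W(\bo)+\sum_a\pm R^{(a)}_{\nu_a+1}$.
\end{cor}

\begin{proof}
For a real analytic solution the proof of Theorem \ref{normal} works over
$\mathbb{R}$, except that rescaling only achieves $f_{a,0}(0)=\pm1$. These signs
are then included in $F_0$. In the smooth case take $K$ larger than all the
orders. By \eqref{axis} there are real polynomials $g_a$ such that the right-hand
side $\widetilde W$ of \eqref{rep} has the same $K$-jet as $W$ on the axes $i_a$.
By Lemma \ref{unique}, applied to the Taylor series of $W-\widetilde W$, the full
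$K$-jets agree. The Milnor number $\mu=\prod_a\nu_a^{r_a}$ of $\widetilde W$ does
not depend on $K$. By Tougeron's theorem \cite{agv}, a germ of Milnor number $\mu$
is equivalent to every germ with the same $(\mu+1)$-jet. It suffices to take
$K=\mu+1$.
\end{proof}

\section{Singular sectors and branches of hodograph solutions}

From now on $\eps_i=1/2$. To a point $(\bt,\bb)$ we attach the polynomial
\begin{equation}\label{P}
P(\lambda):=\big(U(\lambda,\bt)\,R(\lambda,\bb)\big)_\oplus,\qquad
\text{so that}\qquad U=(P/R)_\oplus .
\end{equation}
The two relations are equivalent because $R=1+O(1/\lambda)$. Let $P$ be attached
to $(\bt,\bo)$. Since $R(\lambda,\bb)=R(\lambda,\bo)\,\rho$ and
$\rho-1=O(1/\lambda)$, we have
\begin{equation}\label{gP}
W_m(\bt,\bb)-W_m(\bt,\bo)=\oint_\gamma\dl\,P\,(\rho-1)
=\sum_a\oint_{\gamma_a}\dl\,P\,\rho .
\end{equation}
Thus all the germs $g_a$ of $W_m$ are equal to $P$, and $\nu_a$ is the multiplicity
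of $\alpha_a$ as a root of $P$. By Theorem \ref{milnor}, a point is $u$-critical
if and only if
\begin{equation}\label{uh}
P(\lambda)=u(\lambda)\,h(\lambda)
\end{equation}
for some polynomial $h$, and the corank is then $\deg\gcd(u,h)$.

The hodograph equations of $W_m$ are homogeneous in the times. We may therefore
fix $N\geq1$, take $t_N=1$ and $t_n=0$ for $n>N$, and write
$\bt=(t_0,\ldots,t_{N-1})$. Then $P$ is monic of degree $N$, and by \eqref{P} the
map $(\bt,\bb)\mapsto(P,\bb)$ is a polynomial automorphism of $\C^{N+m}$.

Let $I=(I_1,\ldots,I_k)$ be a partition of $\{1,\ldots,m\}$, and let
$\bn=(\nu_1,\ldots,\nu_k)$ be positive integers with $\sum_a\nu_a\leq N$. We define
the \emph{sector} $\M^N_m(I,\bn)$ as the set of points $(\bt,\bb)$ with clusters
$I_a$ and orders $\nu_a$, and we put
\[
Q:=\sum_a(\nu_a-1).
\]
The sectors partition the variety of $\beta$-critical points. The type of the
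critical point is constant on each sector by Theorem \ref{normal}. By Theorem
\ref{milnor}, a sector consists of regular points ($\mu_\beta=1$) if $Q=0$ and of
singular points if $Q>0$.

\begin{teh}\label{sectors}
Each sector $\M^N_m(I,\bn)$ is a nonempty, smooth and irreducible variety of
dimension $N-Q$. Choose integers $0\leq d_a<\nu_a$ with sum $D$, and let
$\widetilde I$ be obtained by adjoining $2d_a$ new indices to each $I_a$. Then
\[
\tilde t_n=t_{n+D},\qquad \tilde\beta_i=\alpha_a\quad(i\in\widetilde I_a)
\]
defines an isomorphism
\begin{equation}\label{iso}
\M^N_m(I,\bn)\;\simeq\;\M^{N-D}_{m+2D}(\widetilde I,\bn-\bd).
\end{equation}
For $d_a=\nu_a-1$ the right-hand side is a regular sector of the dcKdV$_{m+2Q}$
hierarchy. The times $t_Q,\ldots,t_{N-1}$ are local coordinates on
$\M^N_m(I,\bn)$, and as a function of them $\tilde\bb$ solves that hierarchy.
\end{teh}

\begin{proof}
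The formulas
\[
\beta_i=\alpha_a\quad(i\in I_a),\qquad
P=f(\lambda)\prod_a(\lambda-\alpha_a)^{\nu_a},
\]
with $f$ monic of degree $N-\sum_a\nu_a$, define a closed embedding of the affine
space of the $(\alpha_1,\ldots,\alpha_k,f)$, because $f$ is recovered by polynomial
division. This space has dimension $N-Q$. The sector is the open part where the
$\alpha_a$ are distinct and $f(\alpha_a)\neq0$. This proves the first statement.

The right-hand side of \eqref{iso} is parametrized by the same open set, with
\[
\widetilde P=f\prod_a(\lambda-\alpha_a)^{\nu_a-d_a},\qquad
\widetilde R=R\,\prod_a\Big(1-\frac{\alpha_a}\lambda\Big)^{-d_a}.
\]
So the two sectors are isomorphic. Since
$\widetilde P/\widetilde R=\lambda^{-D}P/R$, formula \eqref{P} gives
$\widetilde U=(\lambda^{-D}U)_\oplus$, which is the stated shift of the times. The
inverse map restores the first $D$ times through
\begin{equation}\label{inverse}
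U=\big(\lambda^D\,\widetilde P/\widetilde R\,\big)_\oplus .
\end{equation}

If $d_a=\nu_a-1$, all the new orders equal $1$, so the Hessian of $W_{m+2Q}$ in
$\tilde\bb$ is nondegenerate. The $\beta$-critical points of $W_{m+2Q}$ then form
locally the graph of a function $\tilde\bb(\tilde\bt)$ of $N-Q$ times, which solves
the hierarchy by \cite[Theorem 1]{kmm}. The sector has the same dimension as this
graph and so is open in it.
\end{proof}

Theorem 4 of \cite{kmm} says that for $\bd=(0,\ldots,0,q)$ the map \eqref{iso}
takes its values in the set of reduced hodograph solutions.

We next count the branches of the hodograph solution and determine how they are
permuted around the singular sectors.

\begin{teh}\label{count}
Let $N\geq m$. For every $\bt\in\C^N$ the critical points of $W_m(\bt,\cdot\,)$ are
finite in number, and
\[
\sum_{\bb}\mu_\beta=N^m,\qquad \sum_{\bu}\mu_u=\binom Nm .
\]
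The monodromy group of the algebraic function $\bu(\bt)$ is the symmetric group on
its $\binom Nm$ branches. In particular $\bu(\bt)$ can be expressed by radicals if
and only if $\binom Nm\leq4$.
\end{teh}

\begin{proof}
We have $W_m=R_{N+1}+$ terms of lower weight. By the proof of Theorem
\ref{milnor}, the derivatives of $R_{N+1}$ have no common zero except the origin,
in either set of variables. By the weighted B\'ezout theorem the total multiplicity
of the critical points of $W_m$ equals the Milnor number of $R_{N+1}$. This gives
both counts.

For the monodromy we may assume $N>m$. By \eqref{uh} the $u$-critical points
$(\bt,\bu)$ are parametrized by the space $\C^N$ of pairs $(u,h)$ of monic
polynomials of degrees $m$ and $N-m$. The projection $\pi(u,h)=\bt$ is given by
$U=(uh/R)_\oplus$. It is quasi-homogeneous and $\pi^{-1}(0)=\{0\}$, so it is a
finite map. If $\eta_j$ are the roots of $h$, then
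\[
\lambda^{-N}U=\prod_i\Big(1-\frac{\beta_i}\lambda\Big)^{3/2}
\prod_j\Big(1-\frac{\eta_j}\lambda\Big)+O(\lambda^{-N-1}).
\]
Taking logarithms we see that the quantities
\[
S_n:=\frac32\sum_i\beta_i^n+\sum_j\eta_j^n,\qquad n=1,\ldots,N,
\]
are polynomial coordinates on the space of times. (They are deformed Newton sums
in the sense of \cite{sv}.)

The degenerate critical points form the hypersurface $Z$ of pairs with a common
root. It is irreducible, being the image of the hyperplane $\eta_1=\beta_1$ in the
space of roots. So $\Delta:=\pi(Z)$ is an irreducible hypersurface. Over its
complement $\pi$ is a covering of degree $\binom Nm$. The total space of this
covering is the complement of a hypersurface in $\C^N$. It is connected, and
therefore the monodromy group is transitive.

Let $Z^\circ\subset Z$ be the set where $uh$ has exactly $N-1$ distinct roots
$z_1,\ldots,z_{N-1}$. On $Z^\circ$ we have $S_n=\sum_jw_jz_j^n$, where $w_j=5/2$ for
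the common root, $w_j=3/2$ for the other roots of $u$, and $w_j=1$ for the other
roots of $h$. Since $\dim(Z\setminus Z^\circ)\leq N-2$, we can choose a smooth point
$\bt$ of $\Delta$ outside $\pi(Z\setminus Z^\circ)$. Let $\sum_nc_n\,\d S_n=0$ be the
tangent hyperplane of $\Delta$ at $\bt$.

We claim that only one point of $Z$ lies over $\bt$. Take such a point. Moving any
$z_j$ keeps its image in $\Delta$, and hence
\[
\sum_{n=1}^Nn\,c_n\,z_j^{n-1}=0,\qquad j=1,\ldots,N-1 .
\]
So the $z_j$ are all the roots of a nonzero polynomial which depends only on $\bt$.
The weights are then determined by the Vandermonde system $\sum_jw_jz_j^n=S_n$,
$0\leq n\leq N-2$, where $S_0=N+m/2$. The roots and the weights determine $u$ and
$h$, which proves the claim.

At this point $\mu_u=2$ by Theorem \ref{milnor}, and the other critical points over
$\bt$ are nondegenerate. Near the degenerate point $\pi$ is a two-sheeted branched
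covering by a connected manifold. Hence a small loop around $\Delta$ near $\bt$ acts
as a transposition. As $\Delta$ is irreducible, the conjugates of this loop generate
the fundamental group of $\C^N\setminus\Delta$. A transitive permutation group
generated by transpositions is the full symmetric group. The last statement follows
because the monodromy group is the Galois group over $\C(\bt)$ \cite{har}.
\end{proof}

Theorem \ref{normal} concerns the potential at fixed times. We finally describe, to
leading order, how a degenerate point splits when the times vary. The result extends
the scaling limits of \cite{dub,dgk,kmm3} to all critical points of finite order.

Let $F$ be any solution of \eqref{epd} holomorphic at $\bo$, with
$r_a\leq\nu_a<\infty$, and write its germs as
$g_a=c_a(\lambda-\alpha_a)^{\nu_a}+\cdots$ with $c_a\neq0$. Choose arbitrary monic
polynomials $U_a(\zeta)$ of degrees $\nu_a$, and let $\boldsymbol T_a$ be their
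vectors of coefficients. For $\delta>0$ put $\delta_a:=\delta^{1/\nu_a}$. Let
$H_\delta$ be the polynomial of degree less than $\sum_a\nu_a$ such that
\[
H_\delta(\lambda)\equiv c_a\,\delta\;U_a\Big(\frac{\lambda-\alpha_a}{\delta_a}\Big)
\mod(\lambda-\alpha_a)^{\nu_a},\qquad a=1,\ldots,k .
\]
Define times $\bt(\delta)$, no longer normalized, by
$U(\lambda,\bt(\delta))=\big(H_\delta/R(\lambda,\bo)\big)_\oplus$. Both $H_\delta$ and
$\bt(\delta)$ tend to zero with $\delta$.

\begin{teh}\label{scaling}
Consider the $u$-critical points of $F+W_m(\bt(\delta),\cdot\,)$ which tend to
$\bu(\bo)$ as $\delta\to0$, and rescale their factors \eqref{fact} by
\[
\hat u^{(a)}(\zeta):=\delta_a^{-r_a}\,u^{(a)}(\alpha_a+\delta_a\zeta).
\]
Then the tuples $(\hat u^{(1)},\ldots,\hat u^{(k)})$ converge, with multiplicities, to
the set of all tuples whose $a$-th entry is a $u$-critical point of the
dcKdV$_{r_a}$ potential $W_{r_a}(\boldsymbol T_a,\cdot\,)$.
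\end{teh}

\begin{proof}
By \eqref{gP} the perturbed potential has the representation \eqref{rep} with germs
$g_a+H_\delta$. By the choice of $H_\delta$,
\[
\delta^{-1}\,(g_a+H_\delta)(\alpha_a+\delta_a\zeta)\longrightarrow c_a\,U_a(\zeta)
\]
uniformly on compact sets. Put $y_i=\delta_aY_i$ for $i\in I_a$, so that the $Y_i$
are the roots of $\hat u^{(a)}$, and let the $Y_i$ range over a bounded set. We may
take for $\gamma_a$ a fixed large circle in the variable
$\zeta=(\lambda-\alpha_a)/\delta_a$. On it $\rho_{a'}=1+O(\delta_{a'})$ for $a'\neq a$.
Hence, uniformly,
\[
V_a=c_a\,\delta\,\delta_a\,\big(W_{r_a}(\boldsymbol T_a,\hat u^{(a)})+o(1)\big).
\]
For $a'\neq a$ the variables of the cluster $I_a$ enter $V_{a'}$ only through the
factor $\rho_a$, which is $1+O(\delta_a)$ on $\gamma_{a'}$. So $V_{a'}$ differs from a
function independent of these variables by
$O(\delta\,\delta_{a'}\delta_a)=o(\delta\,\delta_a)$.

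All these functions are holomorphic in the coefficients of the polynomials
$\hat u^{(a)}$, so by Cauchy's inequalities the estimates may be differentiated.
Thus the gradient of the potential with respect to the coefficients of
$\hat u^{(a)}$, divided by $c_a\delta\,\delta_a$, converges locally uniformly to the
gradient of $W_{r_a}(\boldsymbol T_a,\cdot\,)$. By Theorem \ref{count} the limit
system has $\prod_a\binom{\nu_a}{r_a}$ solutions, counted with multiplicity. By
Rouch\'e's theorem in several variables, each of them is the limit of as many
solutions of the perturbed system as its multiplicity. By Theorem \ref{milnor} their
total number is the Milnor number $\mu_u$ of $F$ at $\bo$, so no other critical points
tend to $\bu(\bo)$.
\end{proof}

\section{Examples}

\subsubsection*{dcKdV$_2$ hierarchy}

Put $\beta_{1,2}=c\pm\sqrt v$, so that $-2c$ and $v$ are the velocity and the depth
in the Benney system. These are global coordinates on the space of the $\bu$, and
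\[
R_n=\sum_{j}\binom n{2j}\binom{2j}j\,c^{\,n-2j}\Big(\frac v4\Big)^j .
\]
At a point with $v\neq0$ the normal form is $y_1^{\nu_1+1}+y_2^{\nu_2+1}$. At a point
with $v=0$ it is $R_{\nu+1}(c,v)$. The first cases are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|c|c|c}
\nu&\text{normal form}&\mu_\beta&\mu_u&\text{type in }(c,v)\\ \hline
2&c^3+\frac32\,c\,v&4&1&A_1\\
3&c^4+3\,c^2v+\frac38\,v^2&9&3&A_3\\
4&c^5+5\,c^3v+\frac{15}8\,c\,v^2&16&6&D_6\\
5&c^6+\frac{15}2\,c^4v+\frac{45}8\,c^2v^2+\frac5{16}\,v^3&25&10&J_{10}
\end{array}
\]
Since all sectors are nonempty, every simple type of Theorem \ref{milnor} already
occurs for $m=2$. The second row is the dropping cusp of \cite{sul,mel}. The last
row is a single member of the one-parameter family $J_{10}$.

The first row is singular only in the Riemann invariants. For $N=2$ the $u$-critical
point is
\[
c=-\frac{t_1}3,\qquad v=\frac29\,(t_1^2-3x).
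\]
On the curve $x=t_1^2/3$, found in \cite{kmm}, the depth changes sign, while the
derivatives of $c$ and $v$ stay bounded.

For $N=3$ and $t_2=0$ the hodograph equations reduce to
\[
v=-4c^2-\frac23\,t_1,\qquad x=2\,t_1c+20\,c^3,
\]
with $\binom32=3$ solutions. For $N=4$ there are six solutions, and by Theorem
\ref{count} they cannot be written in radicals.

For $N=4$ consider also the umbilic sector $\bn=(2,2)$, where both Riemann invariants
degenerate. Here $P=u^2$, and \eqref{P} gives
\[
t_3=-5c,\quad t_2=10c^2-\frac52\,v,\quad t_1=-10c^3+\frac{15}2\,cv,\quad
x=5c^4-\frac{15}2\,c^2v+\frac{15}8\,v^2 .
\]
By Theorem \ref{sectors} this is the regular sector
$\tilde\bb=(\beta_1,\beta_1,\beta_1,\beta_2,\beta_2,\beta_2)$ of the dcKdV$_6$
hierarchy, with $\tilde x=t_2$ and $\tilde t_1=t_3$. Indeed $c=-\tilde t_1/5$ and
$v=4\tilde t_1^{\,2}/25-2\tilde x/5$, so that
\[
\partial_{\tilde t_1}\beta_{1,2}=(4c\pm\sqrt v)\,\partial_{\tilde x}\beta_{1,2},
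\]
which is the first flow \eqref{flows} for $m=6$. The formulas for $t_1$ and $x$ are
the inverse map \eqref{inverse}.

\subsubsection*{dcKdV$_3$ hierarchy}

Take $N=5$, so that there are ten solutions $\bu(\bt)$, with monodromy group $S_{10}$.
The sector
\[
u=(\lambda-\alpha_1)(\lambda-\alpha_2)^2,\qquad
P=(\lambda-\alpha_1)^2(\lambda-\alpha_2)^3,\qquad\alpha_1\neq\alpha_2,
\]
has two thin clusters, with $(r,\nu)=(1,2)$ and $(2,3)$. It is a surface of $E_6$
points, at which six of the ten solutions merge. Along it the times are given by
\[
U=\Big(\lambda^5\Big(1-\frac{\alpha_1}\lambda\Big)^{5/2}
\Big(1-\frac{\alpha_2}\lambda\Big)^{4}\Big)_\oplus ,
\]
and $\alpha_1,\alpha_2$, taken three and six times, solve the first flow of the
dcKdV$_9$ hierarchy with $\tilde x=t_3$ and $\tilde t_1=t_4$. Across it, by Theorem
\ref{scaling}, the six branches are to leading order the pairs formed by one of the
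two branches of a Burgers-Hopf fold and one of the three branches of a dropping cusp.

\begin{thebibliography}{99}

\bibitem{kod} Y. Kodama and B. G. Konopelchenko, J. Phys. A: Math. Gen. {\bf 35},
L489 (2002)

\bibitem{kmm} B. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina,
\emph{Hodograph solutions of the dispersionless coupled KdV hierarchies, critical
points and the Euler-Poisson-Darboux equation}, J. Phys. A: Math. Theor. {\bf 43},
434020 (2010), arXiv:1003.2892

\bibitem{dar} G. Darboux, \emph{Le\c{c}ons sur la th\'eorie g\'en\'erale des surfaces
II}, Gauthier-Villars (1915)

\bibitem{kmm2} B. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina,
\emph{Singular sectors of the 1-layer Benney and dToda systems and their
interrelations}, arXiv:1105.5931

\bibitem{kmm3} B. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina,
\emph{Spectral curves in gauge/string dualities: integrability, singular sectors and
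regularization}, J. Phys. A: Math. Theor. {\bf 46} (2013), arXiv:1301.7082

\bibitem{kon} B. Konopelchenko, \emph{Unfolding of singularities and differential
equations}, arXiv:1112.2976

\bibitem{kks} Y. Kodama, B. Konopelchenko and W. K. Schief, \emph{Critical points,
Lauricella functions and Whitham-type equations}, arXiv:1411.5856

\bibitem{rak} A. Kh. Rakhimov, Funct. Anal. Appl. {\bf 27}, 39 (1993)

\bibitem{dub} B. Dubrovin, \emph{On universality of critical behaviour in Hamiltonian
PDEs}, arXiv:0804.3790

\bibitem{dgk} B. Dubrovin, T. Grava and C. Klein, J. Nonlinear Sci. {\bf 19}, 57 (2009)

\bibitem{sul} B. I. Suleimanov and A. M. Shavlukov, Bull. Russ. Acad. Sci. Phys.
{\bf 84}, 552 (2020)

\bibitem{mel} S. N. Melikhov, B. I. Suleimanov and A. M. Shavlukov, Differ. Equ.
{\bf 60}, 590 (2024)

\bibitem{sha} A. M. Shavlukov, \emph{Genericity of singularities of solutions to
quasilinear systems on compact sets}, arXiv:2610.38370

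\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko,
\emph{Singularities of differentiable maps}, Vol. I, Birkh\"auser (1985)

\bibitem{gep} D. Gepner, \emph{Fusion rings and geometry}, Commun. Math. Phys.
{\bf 141}, 381 (1991)

\bibitem{har} J. Harris, \emph{Galois groups of enumerative problems}, Duke Math. J.
{\bf 46}, 685 (1979)

\bibitem{mo} J. Milnor and P. Orlik, Topology {\bf 9}, 385 (1970)

\bibitem{gls} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to
singularities and deformations}, Springer (2007), Section I.2.4

\bibitem{sv} A. N. Sergeev and A. P. Veselov, Commun. Math. Phys. {\bf 245}, 249 (2004)

\end{thebibliography}
\end{document}
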